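\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\hb}{\bar h}

\begin{document}
\title{The discrete Calder\'on problem on random graphs:\\ the parameter count is exact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A resistor network with $m$ electrodes is called generically recoverable if measurements at the electrodes determine a generic choice of conductances up to finitely many possibilities. The measurements amount to $\binom m2$ numbers, so such a network has at most $\binom m2$ edges. Recoverability is well understood for circular planar networks, and has been studied numerically for random graphs.

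We prove that for random graphs this count is the only obstruction. If $n\log^{40}n\le M\le n^2/\log^{40}n$, then with high probability the random graph $G(n,M)$, with a prescribed set of $m$ electrodes, is generically recoverable if and only if $M\le\binom m2$. We deduce the dimension of a Gaussian graphical model on a random graph in which almost all variables are hidden.
\end{abstract}

\section{Introduction}

A \defn{network} is a pair $(G,B)$, where $G=(V,E)$ is a finite simple graph and $B\subseteq V$ is a set of $m$ \defn{electrodes} that meets every component of $G$. A vector of conductances $\gamma\in\RR_{\ge0}^E$ is \defn{admissible} if every vertex is joined to $B$ by a path of edges of positive conductance. Its \defn{response}, or Dirichlet-to-Neumann form, is the quadratic form on $\RR^B$ given by
\[
\Lambda_\gamma(f)=\min\Big\{\sum_{uv\in E}\gamma_{uv}(F_u-F_v)^2:\ F\in\RR^V,\ F|_B=f\Big\}.
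\]
The minimizer is unique, and is characterized by Kirchhoff's law $\sum_u\gamma_{uv}(F_u-F_v)=0$ at every $v\notin B$. Its value at $v$ is a linear form $h_v$ in the variables $(f_b)_{b\in B}$, whose coefficients are nonnegative and sum to $1$. For any two vertices $u,v$, put
\[
q_{uv}=q_{uv}(\gamma)=(h_u-h_v)^2.
\]
Since the minimizer is a critical point, $\partial\Lambda_\gamma/\partial\gamma_e=q_e$ for every $e\in E$.

The \defn{rank} $\rho(G,B)$ is the dimension of the set of responses. Equivalently, it is the maximum rank of $\{q_e(\gamma):e\in E\}$ over admissible $\gamma$. The network is \defn{generically recoverable} if $\rho(G,B)=|E|$, that is, if almost every $\gamma$ shares its response with only finitely many others. A response is unchanged when a constant is added to $f$. The quadratic forms with this property make up a space $\mathcal Q$ of dimension $\binom m2$, and so
\begin{equation}\label{eq:count}
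\rho(G,B)\le\min\Big\{|E|,\binom m2\Big\}.
\end{equation}

Determining $\gamma$ from $\Lambda_\gamma$ is the discrete form of Calder\'on's inverse conductivity problem~\cite{Cal}. For graphs drawn in a disc with the electrodes on its boundary, it was solved by Colin de Verdi\`ere, Gitler and Vertigan~\cite{CGV} and by Curtis, Ingerman and Morrow~\cite{CIM}. Lam and Pylyavskyy~\cite{LP} studied networks on a cylinder, where finite ambiguities occur. Boyer, Garzella and Guevara Vasquez~\cite{BGG} developed the rank criterion above for arbitrary graphs and used it in a statistical study of random ones. We know of no rigorous determination, even in order of magnitude, of the number of electrodes that a random graph needs.

The standard recovery method strips the network from the outside, removing an edge between two electrodes or an electrode of degree one at each step. In the random graphs considered here, when $m$ is of order $\sqrt{|E|}$, every electrode has many neighbours outside $B$, so this method never reaches the interior.

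In this paper we show that random graphs attain \eqref{eq:count} exactly. The proof has two parts. A deterministic criterion excludes linear dependencies among the forms $q_e$ that use few edges, and a resampling argument shows that few edges take part in any dependency.

\subsection{Scattered path systems}

A \defn{path system} in $(G,B)$ is a family of vertex-disjoint induced paths that covers $B$, such that the electrodes on each path are exactly its ends. A path may consist of a single electrode. Let $X$ be the set of vertices on the paths, and let $Y=V\setminus X$. As part of the system, some of the edges between $X$ and $Y$ are declared \defn{active}.

For $v\in Y$, let $S^+(v)$ be the set of paths containing a neighbour of $v$, and let $S(v)\subseteq S^+(v)$ be the set of paths joined to $v$ by an active edge. We say that $v$ \defn{covers} a pair of paths if one of them is in $S(v)$ and the other is in $S^+(v)$. A pair $P,R$ is \defn{free for $v$} if $P\ne R$, no edge joins $P$ to $R$, and no vertex of $Y\setminus\{v\}$ covers the pair.

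Let $L\ge5$ and $s\ge1$ be integers. The system is \defn{$(L,s)$-scattered} if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Each $v\in Y$ has at most two neighbours on each path, and any two paths are joined by at most two edges.
\item\label{P2} Each inner vertex of a path $P$ has an active edge to a vertex with no other neighbour on $P$.
\item\label{P3} $L\le|S(v)|\le50L$ for all $v\in Y$.
\item\label{P4} Every $U\subseteq Y$ with $|U|\le s$ has \defn{excess} $\sum_{u\in U}|S(u)|-|\bigcup_{u\in U}S(u)|$ at most $L|U|/4$.
\item\label{P5} For every $v\in Y$ and every path $P$, the pair $P,R$ is free for $v$ for all but at most $L/4$ paths $R\in S(v)$.
\item\label{P6} For all adjacent $u,v\in Y$, at least $L/2$ paths of $S(u)$ belong neither to $S^+(v)$ nor to $S(u')$ for any other neighbour $u'\in Y$ of $v$.
\end{enumerate}

\begin{theorem}\label{thm:paths}
Suppose that $(G,B)$ has an $(L,s)$-scattered path system, and let $H$ be a set of at most $s^2/(100L)$ edges inside $Y$. Then there is an admissible $\gamma$, supported on the path edges and the active edges, for which the forms $q_e(\gamma)$ with $e\in H$ or $e\cap X\neq\emptyset$ are linearly independent.
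\end{theorem}

In the proof the conductances along the paths tend to infinity, and a dependency splits into one equation for each pair of paths. Limits that split a rank condition over the pairs of parts of a partition are used in rigidity theory by Tay~\cite{Tay} and by Krivelevich, Lew and Michaeli~\cite{KLM}. Our use of \ref{P4} is the unique-neighbour argument for expander codes~\cite{SS}.

\subsection{Applications to random graphs}

Let $G(n,M)$ be the uniform distribution on graphs with vertex set $[n]$ and $M$ edges.

\begin{theorem}[Random networks]\label{thm:main}
Let $m=m(n)$ and $M=M(n)$, put $r=\min\{M,\binom m2\}$, and assume that
\[
n\log^{40}n\le r\le n^2/\log^{40}n.
\]
Let $B\subseteq[n]$ be a fixed set of size $m$, and let $G\sim G(n,M)$. Then \whp{} $\rho(G,B)=r$.
\end{theorem}

Thus, for $M$ in this range, if vertices are turned into electrodes in a fixed order, the network \whp{} becomes generically recoverable at the first moment when $\binom m2\ge M$. By \eqref{eq:count}, not one electrode can be saved. At the sparse end of the range there are $n^{1/2+o(1)}$ electrodes, and a typical vertex is at distance $\Omega(\log n/\log\log n)$ from all of them.

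The theorem also has a statistical reading. The \defn{Gaussian graphical model} of $G$ consists of the centred normal distributions on $\RR^V$ whose inverse covariance matrix vanishes at all pairs of distinct non-adjacent vertices.

\begin{corollary}[Hidden variables]\label{cor:gauss}
In the setting of Theorem~\ref{thm:main}, \whp{} the marginals on $B$ of the Gaussian graphical model of $G$ form a family of dimension $m+r$.
\end{corollary}

Our method has two limitations. It gives recovery up to finitely many alternatives, and does not prove uniqueness. It also needs unbounded degrees, although we have not tried to optimize the exponent $40$. We expect the second restriction to be unnecessary.

\begin{conjecture}
Fix $k\ge4$ and a set $B\subseteq[n]$ with $\binom{|B|}2\ge kn/2$. Then a random $k$-regular graph on $[n]$ with electrode set $B$ is \whp{} generically recoverable.
\end{conjecture}

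\paragraph{Notation and terminology}
Logarithms are natural, and \whp{} means with probability $1-o(1)$ as $n\to\infty$. A positive vector $\gamma$ is \defn{generic} if its entries are algebraically independent over $\mathbb Q$. The coefficients of $h_v$ are rational functions of $\gamma$ over $\mathbb Q$, regular at every admissible point. Hence a family of forms $h_v$, or of forms $q_{uv}$, that is independent for some admissible $\gamma$ is independent for every generic one.

\paragraph{Paper organization}
Section~\ref{sec:paths} proves Theorem~\ref{thm:paths}. Section~\ref{sec:link}, which does not depend on it, contains the resampling argument. Section~\ref{sec:random} finds a scattered path system in a random graph and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:gauss}.

\section{Independence via path systems}\label{sec:paths}

Throughout this section we fix an $(L,s)$-scattered path system.

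\subsection{Limit networks}

For $\varepsilon>0$, let $\gamma^\varepsilon$ give conductance $k/\varepsilon$ to each edge of a path with $k$ edges, conductance $1$ to each active edge, and conductance $0$ to all other edges. It is admissible by \ref{P3}.

For a path $P=x_0x_1\dots x_k$ with $k\ge1$, define the linear forms
\[
g_P=f_{x_k}-f_{x_0},\qquad \hb_{x_i}=f_{x_0}+\frac ik\,g_P .
\]
For a path consisting of one electrode $b$, put $\hb_b=f_b$. For $v\in Y$, let $\hb_v$ be the average of $\hb_x$ over the active edges $vx$. Finally, for an inner vertex $x$ of $P$, put
\[
\psi_x=g_P\sum_{v:\ xv\text{ active}}(\hb_x-\hb_v).
\]

\begin{lemma}\label{lem:limit}
As $\varepsilon\to0$, we have $h_v(\gamma^\varepsilon)\to\hb_v$ for all $v\in V$. Moreover, for each path $P$ with $k\ge1$ edges, there are $k$ linear combinations of the forms $q_e(\gamma^\varepsilon)$, $e\in E(P)$, that converge to $g_P^2$ and to the $k-1$ forms $\psi_x$ of its inner vertices.
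\end{lemma}

\begin{proof}
Write $P=x_0\dots x_k$ and $j_i=k(h_{x_i}-h_{x_{i-1}})$. Kirchhoff's law at an inner vertex $x=x_i$ reads
\[
j_{i+1}-j_i=\varepsilon\sum_{v:\ xv\text{ active}}(h_x-h_v).
\]
The right-hand side is $O(\varepsilon)$, and the average of $j_1,\dots,j_k$ is $g_P$. Hence $j_i\to g_P$ and $h_x\to\hb_x$ on $X$. Kirchhoff's law at $v\in Y$ then gives $h_v\to\hb_v$. Finally, $j_1^2\to g_P^2$ and $(j_{i+1}^2-j_i^2)/(2\varepsilon)\to\psi_{x_i}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:paths}}

Let $E'$ consist of $H$ and of all edges meeting $X$ other than the path edges. Independence is an open condition. By Lemma~\ref{lem:limit}, it therefore suffices to show that every relation
\[
\sum_P\alpha_Pg_P^2+\sum_x\tau_x\psi_x+\sum_{uv\in E'}w_{uv}(\hb_u-\hb_v)^2=0
\]
is trivial. Expanding, we write the relation as
\begin{equation}\label{eq:rel}
-2\sum_{uv\in H}w_{uv}\hb_u\hb_v+\sum_{v\in Y}\hb_vz_v-2\sum_{xy\in E',\ x,y\in X}w_{xy}\hb_x\hb_y+Q_0=0.
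\end{equation}
Here $Q_0$ is a sum of forms, each involving the electrodes of only one path, and
\begin{equation}\label{eq:z}
z_v=\Big(\sum_{e\in E',\,e\ni v}w_e\Big)\hb_v-2\sum_{x\in X,\ vx\in E}w_{vx}\hb_x-\sum_{x\text{ inner},\ vx\text{ active}}\tau_xg_{P(x)},
\end{equation}
where $P(x)$ is the path containing $x$.

For a linear form $a$, let $a^P$ be its part in the variables of the electrodes of $P$. Then $\hb_v^P\ne0$ exactly when $P\in S(v)$, and $z_v^P=0$ unless $P\in S^+(v)$. For $P\neq R$, the \defn{$(P,R)$-part} of a quadratic form consists of its monomials with one variable from each of the two paths. For a product $ab$ it equals $a^Pb^R+a^Rb^P$. In particular, $\hb_vz_v$ has zero $(P,R)$-part unless $v$ covers the pair $P,R$.

\medskip\noindent\emph{Step 1: $w$ vanishes on $H$.}
For a path $P$ and $v\in Y$, put
\[
y_{P,v}=\sum_{u:\ uv\in H}w_{uv}\hb_u^P,\qquad U_P=\{v\in Y:\ y_{P,v}\ne0\}.
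\]
The $(P,R)$-part of the first term of \eqref{eq:rel} is $-2\sum_{v\in U_P}y_{P,v}\hb_v^R$. Call $P$ \defn{heavy} if $|U_P|>s$. By \ref{P3} we have $\sum_P|U_P|\le100L|H|\le s^2$, so at most $s$ paths are heavy.

We claim that if $P$ is not heavy, then $P\in S^+(v)$ for every $v\in U_P$. Suppose instead that $U=\{v\in U_P:P\notin S^+(v)\}$ is nonempty. The number of pairs $(v,R)$ with $v\in U$ and $R\in S(v)$, such that $R\in S(u)$ for another $u\in U$, is at most twice the excess of $U$. By \ref{P3} and \ref{P4}, some $v\in U$ therefore has at least $L/2$ paths in $S(v)$ that lie in no other $S(u)$ with $u\in U$. By \ref{P5}, we can choose such a path $R$ so that the pair $P,R$ is free for $v$.

Since $P\notin S^+(v)$, no vertex at all covers this pair. Each $u\in U_P\setminus U$ has $P\in S^+(u)$, and hence $R\notin S(u)$. So the $(P,R)$-part of the left-hand side of \eqref{eq:rel} is $-2y_{P,v}\hb_v^R\ne0$. This contradiction proves the claim.

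Let $W$ be the set of endpoints of the edges $uv\in H$ with $w_{uv}\ne0$. For such an edge, each of the paths $P\in S(u)$ given by \ref{P6} satisfies $y_{P,v}=w_{uv}\hb_u^P\ne0$ and $P\notin S^+(v)$. By the claim, these paths are heavy. Thus $S(u)$ contains at least $L/2$ heavy paths for every $u\in W$.

If $|W|\ge s$, then any $s$ vertices of $W$ have excess at least $sL/2-s>sL/4$, contrary to \ref{P4}. So $|W|<s$. As $U_P\subseteq W$ for all $P$, no path is heavy, and therefore $W=\emptyset$.

\medskip\noindent\emph{Step 2: $z_v=0$ for all $v\in Y$.}
By Step 1, whenever the pair $P,R$ is free for $v$, equation \eqref{eq:rel} gives
\[
\hb_v^Pz_v^R+\hb_v^Rz_v^P=0.
\]
Fix any path $P$. By \ref{P3} and \ref{P5}, there are $R,R'\in S(v)$ such that all three pairs among $P,R,R'$ are free for $v$. Consider the rational functions $\lambda=z_v^R/\hb_v^R$ and $\lambda'=z_v^{R'}/\hb_v^{R'}$. The three equations say that $z_v^P=-\lambda\hb_v^P=-\lambda'\hb_v^P$ and $\lambda+\lambda'=0$. Hence $z_v^P=0$.

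\medskip\noindent\emph{Step 3: the remaining coefficients.}
Evaluating \eqref{eq:z} at the constant vector $f=1$ gives $\sum_{x\in X}w_{vx}=0$. So the first term of \eqref{eq:z} vanishes, and for every path $P$ and every $v\in Y$,
\[
2\sum_{x\in P,\ vx\in E}w_{vx}\hb_x+\sum_{x\in P\text{ inner},\ vx\text{ active}}\tau_xg_P=0.
\]
Given an inner vertex $x$, take $v$ as in \ref{P2}. Since $\hb_x$ and $g_P$ are independent, $\tau_x=0$. Any two of the forms $\hb_x$ with $x\in P$ are independent, so \ref{P1} now gives $w_{vx}=0$ on all edges between $X$ and $Y$.

The paths are induced, so each edge of $E'$ inside $X$ joins two distinct paths $P,R$. By \ref{P1}, the $(P,R)$-part of \eqref{eq:rel} is now a combination of at most two products $\hb_x\hb_y$. These are not proportional, by unique factorization, so their coefficients vanish. We are left with $\sum_P\alpha_Pg_P^2=0$, whence every $\alpha_P$ is zero. \qed

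\section{Linkages and random edges}\label{sec:link}

Say that a network on $n$ vertices is \defn{$\eta$-linked} if every set of at least $\eta n$ vertices is joined to $B$ by $m$ vertex-disjoint paths. In this section $(G_1,B)$ is an $\eta$-linked network with $m\ge2$, and $\gamma$ is a generic vector of conductances on $E(G_1)$. The forms $h_v$ lie in the affine space $\mathcal A$ of linear forms whose coefficients sum to $1$. The first lemma is a version of the standard connection between minors and disjoint paths (see~\cite{CIM}).

\begin{lemma}\label{lem:affine}
Every proper affine subspace of $\mathcal A$ contains $h_v$ for fewer than $\eta n$ vertices $v$.
\end{lemma}

\begin{proof}
Let $|Z|\ge\eta n$, and take disjoint paths from the electrodes $b$ to vertices $z(b)\in Z$. Let the conductances on these paths tend to infinity, keeping the others equal to $1$. The minimum energy stays bounded, as one sees by testing with a function that is constant on each path. Hence $h_{z(b)}\to f_b$. So the $m$ forms $h_{z(b)}$ are independent for some conductances, and thus for $\gamma$.
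\end{proof}

\begin{lemma}\label{lem:closure}
Every proper subspace of $\mathcal Q$ contains $q_{uv}$ for at most $\sqrt\eta\,n^2$ pairs $\{u,v\}$.
\end{lemma}

\begin{proof}
The space $\mathcal Q$ is the symmetric square of the space of linear forms whose coefficients sum to $0$. So there is a nonzero symmetric bilinear form $\beta$ on the latter space such that all the pairs in question satisfy $\beta(h_u-h_v,h_u-h_v)=0$. Let $\Gamma$ be the graph of these pairs. A common neighbour $v$ of $u$ and $u'$ in $\Gamma$ satisfies
\[
\beta(h_u-h_{u'},\,h_u+h_{u'}-2h_v)=0.
\]
Unless $h_u-h_{u'}$ is in the radical of $\beta$, this confines $h_v$ to a proper affine subspace, and by Lemma~\ref{lem:affine} there are at most $\eta n$ such $v$. By the same lemma, for each $u$ there are at most $\eta n$ vertices $u'$ with $h_u-h_{u'}$ in the radical. Therefore $\sum_v\deg_\Gamma(v)^2\le2\eta n^3$, and the Cauchy--Schwarz inequality finishes the proof.
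\end{proof}

Given a set $F$ of non-edges of $G_1$, call $e\in F$ \defn{redundant} if $q_e(\gamma)$ is in the span of the forms $q_{e'}(\gamma)$ with $e'\in(E(G_1)\cup F)\setminus\{e\}$.

\begin{lemma}\label{lem:resample}
Let $M\le\binom m2$, and let $\Omega$ be a set of at least $M+n^2/4$ non-edges of $G_1$. Let $F$ be a uniformly random subset of $\Omega$ of size $M-|E(G_1)|$. Then the expected number of redundant elements of $F$ is at most $4\sqrt\eta\,M$.
\end{lemma}

\begin{proof}
Order $F$ at random, and condition on all its elements but one. The other $M-1$ forms span a proper subspace of $\mathcal Q$. The remaining element is uniform among at least $n^2/4$ pairs, so by Lemma~\ref{lem:closure} it is redundant with probability at most $4\sqrt\eta$.
\end{proof}

This is the only place where the exact inequality $M\le\binom m2$ is used. Lew, Nevo, Peled and Raz~\cite{LNPR} use the closure of a random edge set in a related way for rigidity. Passing from few redundant elements to none is analogous to passing from bit errors to block errors in erasure decoding~\cite{KKM}.

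\section{Random graphs}\label{sec:random}

Until the proof of Theorem~\ref{thm:main}, assume that $n\log^{40}n\le M\le n^2/\log^{40}n$ and that $m$ is the least integer with $\binom m2\ge M$. Put $p=M/\binom n2$ and $K=\log^2n$. Then
\[
m\sim n\sqrt p,\qquad np\ge K^{20},\qquad p=O(K^{-20}).
\]
We will use the parameters
\[
\ell=\Big\lceil\frac K{mp}\Big\rceil,\quad p'=\frac12\min\Big\{p,\frac Km\Big\},\quad D=16\max\{K,mp\},\quad L=\Big\lfloor\frac K{10}\Big\rfloor,\quad s=\Big\lfloor\frac m{10^4K}\Big\rfloor.
\]
They satisfy
\begin{equation}\label{eq:par}
\frac K{2m}\le\ell p'\le\frac Km,\qquad 4\ell p\le\frac D{2m},\qquad \ell=o\Big(\frac nm\Big),\qquad \frac{KDn}m=o(m).
\end{equation}

Give the pairs in $[n]$ independent weights, uniform in $[0,1]$. Let $G_t$ be the graph of pairs of weight at most $t$, and let $G$ consist of the $M$ pairs of smallest weight. Then $G\sim G(n,M)$, and \whp{} $G_{p/2}\subseteq G\subseteq G_{2p}$. Call a weight \defn{light} if it is at most $p'$. We construct a path system in $G_{2p}$ whose path edges are light, and whose active edges are the light edges between $X$ and $Y$. In Sections~\ref{sec:build} and~\ref{sec:scattered}, adjacency refers to $G_{2p}$.

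Besides the usual Chernoff bounds, we use the estimate $\mathbb P(Z\ge t)\le(e\,\mathbb EZ/t)^t$ for a binomial variable $Z$ (see~\cite{JLR}).

\subsection{Building the paths}\label{sec:build}

Let $k=\lfloor m/4\rfloor$ if $mp\le K$, and let $k=0$ otherwise. Fix distinct electrodes $b_1,\dots,b_k$ and a set $V_0$ of $\lfloor n/2\rfloor$ non-electrodes.

We generate the weights from two independent arrays of independent uniform variables. The first has entries $\zeta(v;i,j)$ for $v\in[n]$, $i\le m-k$ and $j\le2\ell$; those with a given $v$ form the \defn{row} of $v$. The second has an entry $\zeta'(uv)$ for each pair. When a vertex $x$ is placed as the $j$-th vertex of the $i$-th path, we give the pair $xv$ the weight $\zeta(v;i,j)$, for every $v$ not yet placed. At the end, pairs of unplaced vertices take their weights from $\zeta'$. Each weight is read from a fresh entry, so the weights have the required distribution.

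For $i=1,\dots,k$ in turn, start the path $P_i$ at $b_i$. An unplaced vertex is \defn{eligible} if it has no neighbour on an earlier path that is already adjacent to $P_i$, and no neighbour on $P_i$ except possibly the last vertex. Suppose that $P_i$ has $j$ vertices, the last being $x$.
\begin{itemize}
\item If $j\ge\ell$ and $x$ has a light edge to an eligible electrode outside $\{b_1,\dots,b_k\}$, append the smallest such electrode. This completes $P_i$.
\item Otherwise, if $j<2\ell-1$ and $x$ has a light edge to an eligible vertex of $V_0$, append the smallest such vertex.
\item Otherwise, the procedure fails.
\end{itemize}
Finally, place the remaining $m-2k$ electrodes, in increasing order, as the one-vertex paths $P_{k+1},\dots,P_{m-k}$. If the procedure succeeds, the result is a path system with $|X|\le2\ell m=o(n)$.

Let $A(v)$ be the set of $i$ such that $\zeta(v;i,j)\le p'$ for some $j$, and define $A^+(v)$ in the same way with $2p$ in place of $p'$. Identifying paths with their indices, we have $S(v)\subseteq A(v)$ and $S^+(v)\subseteq A^+(v)$ for $v\in Y$. By \eqref{eq:par},
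\[
\mathbb P(i\in A(v))\le 2K/m,\qquad \mathbb P(i\in A^+(v))\le D/(2m).
\]
Chernoff's bounds and a union bound show that the following event $\mathcal E$ holds \whp{}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $|A(v)|\le4K$ and $|A^+(v)|\le D$ for every $v$.
\item\label{E2} Each $i$ lies in $A(v)$ for at most $4Kn/m$ vertices $v$. It lies in $A^+(v)$ for at most $Dn/m$ vertices $v$, of which at most $D$ are electrodes.
\item\label{E3} For every $v$, at least $L$ indices $i\le m/4$ have a light entry $\zeta(v;i,j)$ with $j\le\ell$.
\item\label{E4} For every $v$, at most $4np$ vertices $u$ have $\zeta'(uv)\le2p$.
\end{enumerate}
For \ref{E3}, note that the expected number of such indices is at least $(1-o(1))K/8$.

\begin{lemma}\label{lem:success}
The procedure succeeds \whp{}.
\end{lemma}

\begin{proof}
We may assume that $mp\le K$, so that $D=16K$ and $p'=p/2$. On $\mathcal E$, the current path is adjacent to at most $2\ell D$ earlier paths. Hence at most $(2\ell D+1)Dn/m=o(n)$ unplaced vertices are ineligible, and at most $(2\ell D+1)D=o(m)$ of them are electrodes. So at every step there are at least $n/3$ eligible vertices in $V_0$, and at least $m/4$ eligible electrodes outside $\{b_1,\dots,b_k\}$.

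Eligibility is determined before the weights from the last vertex to the unplaced vertices are read. As long as these two lower bounds hold, a step therefore has no light edge to an eligible vertex of $V_0$ with probability at most $e^{-np/6}$. Likewise, all $\ell$ attempts to complete a given path fail with probability at most $(1-p')^{\ell m/4}\le e^{-K/8}$. A union bound over the steps and the paths gives the lemma.
\end{proof}

\subsection{The system is scattered}\label{sec:scattered}

\begin{lemma}\label{lem:scattered}
The resulting path system in $G_{2p}$ is \whp{} $(L,s)$-scattered.
\end{lemma}

\begin{proof}
For each property, we bound the probability that it fails while $\mathcal E$ holds and the procedure succeeds.

\ref{P1} and \ref{P2} are trivial if $k=0$, so for these two assume that $mp\le K$. The probability that some row has three entries at most $2p$ with the same index $i$ is at most $nm(4\ell p)^3=O(K^3n/m^2)=o(1)$. By eligibility, for $i'<i$ at most one vertex of $P_i$ has neighbours on $P_{i'}$. Together these facts give \ref{P1}.

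For \ref{P2}, fix $(i,j)$. The vertices outside $V_0\cup B$ all end up in $Y$, and there are at least $n/3$ of them. Independently for each such $v$, with probability $(1-o(1))p/2$, the entry $\zeta(v;i,j)$ is light and the other entries $\zeta(v;i,\cdot)$ exceed $2p$. The probability that no $v$ qualifies is $e^{-\Omega(np)}$, and we take a union bound over $(i,j)$.

\ref{P3} follows from \ref{E1} and \ref{E3}, because the paths $P_i$ with $i\le m/4$ have at least $\ell$ vertices.

For \ref{P4}, fix a set $U$ of size $a\le s$. Replacing each $S(u)$ by $A(u)$ cannot decrease the excess. Expose the rows of $U$ one at a time. The excess is the total number of times that an index of $A(u)$ has already appeared in an earlier row, and on $\mathcal E$ at most $4Ka$ indices ever appear. Comparing with $\mathrm{Bin}(4Ka^2,2K/m)$, we see that the probability that $\mathcal E$ holds and the excess is greater than $La/4$ is at most
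\[
\Big(\frac{32eK^2a}{Lm}\Big)^{La/4}\le e^{-La/4}.
\]
Since $\sum_{a\ge1}n^ae^{-La/4}=o(1)$, \ref{P4} follows.

For the last two properties we use one observation. If $T$ is a set of $o(m)$ indices determined independently of the row of $v$, then $|A(v)\cap T|$ is binomial with mean $o(K)$. So it exceeds $L/4$ with probability $n^{-\omega(1)}$.

For \ref{P5}, fix a non-electrode $v$ and an index $i$. If the procedure succeeds and leaves $v$ in $Y$, then it produces the same paths when it is run with $v$ deleted. In that run, let $T$ consist of $i$ and of all $i'$ such that $P_i$ and $P_{i'}$ are adjacent or are covered by some vertex. This set does not depend on the row of $v$. On $\mathcal E$,
\[
|T|\le1+2\ell D+\frac{Dn}m+\frac{4Kn}m\,D+\frac{Dn}m\,4K=o(m)
\]
by \eqref{eq:par}. The observation and a union bound over $v$ and $i$ give \ref{P5}.

For \ref{P6}, fix $u\ne v$. Let $T$ be the union of $A^+(v)$ and of the sets $A(u')$ with $u'\notin\{u,v\}$ and $\zeta'(u'v)\le2p$. This set does not depend on the row of $u$, and on $\mathcal E$ it has size at most $D+16Knp=o(m)$. So \whp{} $|A(u)\cap T|\le L/4$ for all $u$ and $v$. With \ref{P3}, this gives \ref{P6}.
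\end{proof}

\subsection{The exact threshold}

Let $\eta=K^{-7}$, and let $G^\circ$ be the graph of pairs of weight at most $K^8/n$. Then $G^\circ\subseteq G_{p/2}$, and \whp{} $G^\circ$ is connected and has at most $nK^8$ edges.

\begin{lemma}\label{lem:linked}
The network $(G^\circ,B)$ is \whp{} $\eta$-linked.
\end{lemma}

\begin{proof}
With high probability, every set $U$ with $1\le|U|\le n/10$ has at least $|U|$ neighbours outside $U\cup B$, since the failure probability is at most $\sum_{a\ge1}n^{2a}e^{-aK^8/2}$. Also \whp{} any two disjoint sets of sizes at least $n/10$ and $\eta n/2$ are joined by an edge, since the failure probability is at most $4^ne^{-Kn/20}$.

Assume both properties, and suppose that a set $C$ with $|C|<m$ separates $B$ from a set $Z$ with $|Z|\ge\eta n$. Let $U\ne\emptyset$ be the set of vertices reachable from $B\setminus C$ in $G^\circ-C$. Its neighbours outside $U\cup B$ lie in $C\setminus B$, and $|C\setminus B|<|B\setminus C|\le|U|$. Hence $|U|>n/10$. Since $m=o(\eta n)$, we have $|Z\setminus C|\ge\eta n/2$, so an edge joins $U$ to $Z\setminus C$. This is a contradiction, and Menger's theorem completes the proof.
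\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First take $M$ and $m$ as at the start of this section. Let $\Omega$ be the set of pairs inside $Y$ that are not edges of $G^\circ$. Put $F=E(G)\cap\Omega$, and let $G^*=G-F$.

Condition on the array $\zeta$, on the graph $G^\circ$ with its weights, and on the unordered collection of the weights in $\Omega$. This determines the path system, $\Omega$ and $G^*$, and it leaves $F$ a uniformly random subset of $\Omega$ of size $M-|E(G^*)|$. With high probability $|\Omega|\ge M+n^2/4$, and $G^*$ contains $G^\circ$, the path edges and the active edges. In particular, $(G^*,B)$ is \whp{} $\eta$-linked, by Lemma~\ref{lem:linked}.

Fix a generic $\gamma$ on $E(G^*)$, and extend it by zero on $F$. By Lemma~\ref{lem:resample}, the expected number of redundant edges of $F$ is at most $4K^{-7/2}M$. Let $H$ consist of these edges and of the edges of $G^\circ$ inside $Y$. Since $nK^8\le K^{-12}M$, Markov's inequality shows that \whp{}
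\[
|H|=o(M/K^3),\qquad\text{whereas}\qquad \frac{s^2}{100L}=\Theta(M/K^3).
\]

By Lemmas~\ref{lem:success} and~\ref{lem:scattered}, we may \whp{} apply Theorem~\ref{thm:paths} to $G_{2p}$ and $H$. Every edge of $G^*$ meets $X$ or lies in $H$. So the forms $q_e$ with $e\in E(G^*)\cup H$ are independent for some admissible conductances supported on $G^*$, and hence for $\gamma$. On the other hand, a linear dependency among $\{q_e(\gamma):e\in E(G)\}$ can involve an edge of $F$ only if that edge is redundant, so it is supported on $E(G^*)\cup H$. Thus there is no dependency, and $\rho(G,B)=M$.

Now let $m$ and $M$ be as in the theorem. Let $G'\sim G(n,r)$ be a uniformly random subgraph of $G$ with $r$ edges, and let $B'\subseteq B$ be a fixed smallest set with $\binom{|B'|}2\ge r$. By the above, \whp{} $G'$ is connected and $\rho(G',B')=r$. Adding edges cannot lower the rank, since the new conductances may be set to zero. Adding electrodes cannot lower it either, since the response on $B'$ is a Schur complement of the response on $B$. So $\rho(G,B)\ge r$, and \eqref{eq:count} gives equality.
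\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
The inverse covariance matrix of a marginal is the Schur complement, onto $B$, of that of the full distribution. The model has $n+M$ parameters. Rescaling the $n-m$ hidden variables acts freely on them and preserves the marginal. So the dimension is at most $\min\{M+m,\binom{m+1}2\}=m+r$.

Conversely, take the Laplacian of $G$ with positive conductances $\gamma$, and add a diagonal matrix $\Delta$ that is positive on $B$ and zero elsewhere. When $G$ is connected the result is positive definite, and its Schur complement is $\Lambda_\gamma+\Delta|_B$. The matrix of $\Lambda_\gamma$ has zero row sums, so this sum determines both terms. Hence the dimension is at least $m+\rho(G,B)$, which \whp{} equals $m+r$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGG} J. Boyer, J. J. Garzella and F. Guevara Vasquez, \emph{On the solvability of the discrete conductivity and Schr\"odinger inverse problems}, SIAM J. Appl. Math. 76 (2016).
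\bibitem{Cal} A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., 1980.
\bibitem{CGV} Y. Colin de Verdi\`ere, I. Gitler and D. Vertigan, \emph{R\'eseaux \'electriques planaires II}, Comment. Math. Helv. 71 (1996).
\bibitem{CIM} E. B. Curtis, D. Ingerman and J. A. Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. 283 (1998).
\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random graphs}, Wiley, 2000.
\bibitem{KLM} M. Krivelevich, A. Lew and P. Michaeli, \emph{Rigid partitions: from high connectivity to random graphs}, arXiv preprint, 2023.
\bibitem{KKM} S. Kudekar, S. Kumar, M. Mondelli, H. D. Pfister, E. \c{S}a\c{s}o\u{g}lu and R. Urbanke, \emph{Reed--Muller codes achieve capacity on erasure channels}, IEEE Trans. Inform. Theory 63 (2017).
\bibitem{LP} T. Lam and P. Pylyavskyy, \emph{Inverse problem in cylindrical electrical networks}, SIAM J. Appl. Math. 72 (2012).
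\bibitem{LNPR} A. Lew, E. Nevo, Y. Peled and O. E. Raz, \emph{Sharp threshold for rigidity of random graphs}, Bull. London Math. Soc. 55 (2023).
\bibitem{SS} M. Sipser and D. A. Spielman, \emph{Expander codes}, IEEE Trans. Inform. Theory 42 (1996).
\bibitem{Tay} T.-S. Tay, \emph{A new proof of Laman's theorem}, Graphs Combin. 9 (1993).
\end{thebibliography}
\end{document}
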